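\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\Ptime}{\mathsf{P}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Part}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\title{Parallel Colour Refinement for Graphs of Bounded Rank-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colour refinement, or the one-dimensional Weisfeiler--Leman algorithm, computes the coarsest
equitable partition of a graph. This partition decides fractional isomorphism and equivalence in
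two-variable counting logic, and its weighted version is the coarsest lumping of a Markov chain.
It can be found in near-linear sequential time. However, Grohe [Combinatorica 1999] proved that the
problem is $\Ptime$-complete, and the refinement process takes linearly many steps even on a path.
We show that the partition can nevertheless be computed in $\NC^3$ on every graph class of bounded
rank-width, and hence on every class of bounded clique-width or treewidth. The algorithm is
deterministic, needs no decomposition as input, and allows directed edges with arbitrary integer
weights. As a consequence, we prove that colour refinement on grammar-compressed graphs is
$\PSPACE$-complete.
\end{abstract}

\section{Introduction}
Colour refinement takes a vertex-coloured graph and repeatedly separates two vertices of the same
colour if, for some colour, they have different numbers of neighbours of that colour. When nothing
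more can be separated, the colour classes form the \emph{coarsest stable partition}, also called the
coarsest equitable partition. For a graph with $n$ vertices and $m$ edges, it can be computed in
$O((n+m)\log n)$ time~\cite{CC82,PT87,BBG17}. The survey~\cite{GKMS21} describes its many uses.

The partition matters independently of the process that defines it. Colour refinement fails to
distinguish two graphs exactly when they are fractionally isomorphic~\cite{Tin86,RSU94}, exactly when
they satisfy the same sentences of two-variable logic with counting~\cite{IL90}, and exactly when
every tree has equally many homomorphisms to each of them~\cite{Dvo10,DGR18}. If the adjacency matrix
is replaced with the transition matrix of a state-labelled Markov chain, the same definition gives
the coarsest lumping, that is, probabilistic bisimilarity~\cite{LS91}.

One would therefore like to compute the partition in parallel, and there is current work on doing so
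in practice~\cite{BTT26}. The theoretical results are mostly negative. Grohe~\cite{Gro99} showed that
the problem is $\Ptime$-complete for graphs, and Chen, van Breugel and Worrell~\cite{CBW12} showed
the same for Markov chains. Restricting the input does not rescue the refinement process itself: it
takes about $n/2$ steps on a path, and $n-1$ steps in the worst case~\cite{KM20}. Groote, Martens and
de Vink~\cite{GMV23} proved a linear lower bound on the parallel time of a general class of partition
refinement algorithms for bisimilarity.

The picture is different for \emph{isomorphism} of tree-like graphs. Lindell~\cite{Lin92} gave a
logspace algorithm for trees. For bounded treewidth, Grohe and Verbitsky~\cite{GV06} obtained a
$\TC^1$ bound, and Elberfeld and Schweitzer~\cite{ES17} a logspace bound. For bounded rank-width,
Levet, Rombach and Sieger~\cite{LRS24} obtained a $\TC^2$ bound, building on Grohe and
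Neuen~\cite{GN23}. On forests this also tells us which graphs colour refinement distinguishes, since
it identifies every forest~\cite{IL90}. Already at treewidth two the problems part ways: a hexagon
and two disjoint triangles are not distinguished, although they are not isomorphic.

This leaves a basic question: is colour refinement in $\NC$ on tree-like graphs, or does it remain
$\Ptime$-complete? To our knowledge, the answer was not known even for bounded pathwidth. The question
is the counting counterpart of one studied for transition systems by Ganardi, G\"oller and
Lohrey~\cite{GGL16}. Their results show that small width is no guarantee here, as the simulation
preorder, another greatest fixed point on pairs of vertices, is $\Ptime$-complete on graphs of bounded
pathwidth. The difficulty is that equivalent vertices can lie in unrelated places of a decomposition,
so one has to reason about pairs of vertices, and the pairs of vertices of a path already form a grid.

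We answer the question for all classes of bounded rank-width, which include dense graphs. We state
the result for matrices. The \emph{width} of a matrix is its rank-width over $\Q$; see
Definition~\ref{def:width}.

\begin{theorem}\label{thm:main}
Let $W$ be a square integer matrix of width at most $k$, where $k\ge1$, let $c$ be a colouring of its
indices, and let $N$ be the length of their encoding. Given $W$, $c$ and $k$, the coarsest stable
partition of $(W,c)$ can be computed by Boolean circuits of bounded fan-in, size $N^{O(k)}$ and depth
$O(k\log^2N+\log^3N)$, and also in deterministic space $O(k\log^2N+\log^3N)$. For every fixed $k$, the
problem is in logspace-uniform $\NC^3$.
\end{theorem}

Thus fractional isomorphism is in $\NC^3$ for graphs of bounded rank-width, and so is lumping for
Markov chains of bounded treewidth (Corollary~\ref{cor:classes}). The space bound is useful for
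growing $k$ as well. In particular, for graphs described by a straight-line grammar, where
decompression gives only an exponential-time algorithm, it yields the exact complexity of the problem:
it is $\PSPACE$-complete (Theorem~\ref{thm:grammar}).

The proof does not simulate the refinement steps. It shows that the stable partition inside a set with
a cut of rank $r$ is determined by a local condition, once $r$ suitable pairs of equivalent vertices
in the set are known. We tabulate the outcome for all possible choices of these pairs.

The result has two limitations. The degree of the polynomial bounding the circuit size grows with $k$,
and we do not know whether this can be avoided. In particular, we obtain no $\NC$ algorithm for planar
graphs. Also, the proof subtracts neighbourhoods from one another, so it does not apply to ordinary
bisimilarity, where neighbours are detected but not counted.

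\section{Preliminaries}\label{sec:prelim}
Fix a set $V$ of $n$ \emph{vertices}, an integer matrix $W$ with rows and columns indexed by $V$, and a
colouring $c$ of $V$. Entries are written in binary, and a graph is identified with its adjacency
matrix. We assume $1\le k\le n\le N$. The submatrix with rows $X$ and columns $Y$ is denoted by
$W[X,Y]$. All ranks and spans are over $\Q$.

An equivalence relation on $V$ is \emph{stable} if any two equivalent vertices $u,v$ satisfy
$c(u)=c(v)$ and
\[
\sum_{x\in C}W[u,x]=\sum_{x\in C}W[v,x]\qquad\text{for every class } C.
\]
There is a unique coarsest stable equivalence relation (this also follows from
Lemma~\ref{lm:basic}), and we denote it by $\sim$. Its classes form the \emph{coarsest stable
partition}.

For a pair $p=(u,v)$, let $\delta(p)\in\Q^V$ be row $u$ of $W$ minus row $v$ of $W$. Let $e_u$ be the
unit vector of $u$. With a set of pairs $R\subseteq V^2$ we associate two subspaces of $\Q^V$:
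\[
L(R)=\operatorname{span}\{e_u-e_v:(u,v)\in R\},\qquad
D(R)=\operatorname{span}\{\delta(p):p\in R\}.
\]

\begin{observation}\label{obs:L}
A vector belongs to $L(R)$ iff its entries sum to zero on every connected component of the undirected
graph $(V,R)$. Consequently:
\begin{enumerate}
\item If $R\subseteq X^2$, then all vectors of $L(R)$ vanish outside $X$.
\item If $R$ is an equivalence relation on $X$, $Y\subseteq X$, and $z\in L(R)$ vanishes outside $Y$,
then $z\in L(R\cap Y^2)$.
\end{enumerate}
\end{observation}
\begin{proof}
The generators of $L(R)$ have zero sums on the components. Conversely, $e_u-e_v\in L(R)$ whenever $u$
and $v$ are connected, and these differences span all vectors with zero sums. For the first item, each
vertex outside $X$ is a component. For the second, the components of $(V,R\cap Y^2)$ are the single
vertices outside $Y$ and the nonempty sets $C\cap Y$, where $C$ is a class of $R$. The sum of $z$ over
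$C\cap Y$ equals its sum over $C$.
\end{proof}

\subsection{Width}
For $X\subseteq V$, let $\rho(X)=\rank W[X,V\setminus X]$. Splitting the rows shows that
$\rho(X\cup Y)\le\rho(X)+\rho(Y)$.

\begin{definition}[Width]\label{def:width}
A \emph{layout} is a tree of maximum degree at most three that has the vertices of $V$ among its
leaves. Removing an edge of the layout divides $V$ into two sets, called the \emph{sides} of the edge.
The \emph{width} of $W$ is the least $k$ for which there is a layout with $\rho(S)\le k$ for both
sides $S$ of every edge.
\end{definition}

For graphs, this is the $\Q$-rank-width of Oum, S\ae ther and Vatshelle~\cite{OSV14}. Taking ranks over
the two-element field instead gives the \emph{rank-width} of Oum and Seymour~\cite{OS06}, who proved
that a graph class has bounded rank-width iff it has bounded clique-width. The \emph{support} of $W$ is
the undirected graph in which $u\ne v$ are adjacent if $W[u,v]$ or $W[v,u]$ is nonzero. The next fact
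is standard, and a proof is included in Appendix~\ref{app:prelim}.

\begin{fact}\label{fact:width}
A graph of rank-width $t$ has width at most $2^t$. A matrix whose support has treewidth $t$ has width
at most $t+1$.
\end{fact}

\subsection{Rounds}
We use iterated addition, sorting, reachability in directed graphs, and the rank of an integer matrix,
always on instances of size $N^{O(1)}$. All of them are in logspace-uniform
$\NC^2$~\cite{Coo85,Mul87}, and hence in space $O(\log^2N)$~\cite{Bor77}.

Our algorithm works in \emph{rounds}. A round reads the input and previously computed tables of size
$N^{O(k)}$, and outputs a new table of that size. It considers all tuples of $O(k)$ vertices
independently. For each tuple, it performs a constant number of stages, each made of polynomially many
independent table lookups and calls to the above primitives. It then combines the results by taking
unions or by selecting the first successful tuple. A round can be implemented in size $N^{O(k)}$ and
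depth $O(k\log N+\log^2N)$. By going through the tuples one at a time, it can also be implemented in
space $O(k\log N+\log^2N)$. Depths add under composition. So do space bounds, if a bit of an earlier
table is recomputed whenever it is read. Hence:

\begin{observation}\label{obs:rounds}
An algorithm with $O(\log n)$ rounds meets all bounds of Theorem~\ref{thm:main}.
\end{observation}

\section{Shallow decompositions of small rank}\label{sec:decomposition}
The main algorithm needs a decomposition of logarithmic depth, which we construct in this section.
Rank-width of graphs was approximated in $\NC$ by Das, Dasgupta, Enduri and Reddy~\cite{DDER18}. We give
a direct construction because we need weighted, non-symmetric matrices and an explicit dependence on
$k$. It follows the familiar scheme of alternately balancing the size of a part and its boundary. The
second kind of step is adapted from Oum and Seymour~\cite{OS06}.

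\begin{theorem}\label{thm:decomposition}
If $W$ has width at most $k$, then in $O(\log n)$ rounds we can compute partitions
$\Part_0,\dots,\Part_h$ of $V$, where $h=O(\log n)$, such that:
\begin{enumerate}
\item $\Part_0=\{V\}$, and all parts of $\Part_h$ are singletons;
\item for $i<h$, every part of $\Part_i$ is the union of at most two parts of $\Part_{i+1}$;
\item every part $X$ of every $\Part_i$ satisfies $\rho(X)\le12k$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:decomposition}}
We first show how to find one cut.

\begin{lemma}\label{lm:cut}
Let $Z\subseteq U\subseteq V$ with $|Z|\ge2$. In one round we can find a partition $U=S\cup T$ such that
$W[S,T]$ and $W[T,S]$ have rank at most $k$, and each of $S,T$ contains at most $\frac56|Z|$ vertices
of $Z$.
\end{lemma}
\begin{proof}
Consider a layout witnessing that the width is at most $k$. Some edge has at most $\frac23|Z|$ vertices
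of $Z$ on each side. Indeed, otherwise orient every edge towards its side with more than $\frac23|Z|$ of
them, and take a node with no outgoing edge. This node is not a leaf in $Z$, because
$1\le\frac23|Z|$. Its at most three branches thus cover $Z$, while each has fewer than $\frac13|Z|$
vertices of $Z$, a contradiction. Intersect the sides of such an edge with $U$ to obtain $S^*$ and
$T^*$. Both $W[S^*,T^*]$ and $W[T^*,S^*]$ have rank at most $k$.

For sets $I,J\subseteq U$ of equal size at most $k$ with $W[I,J]$ nonsingular, let
\[
W^{I,J}=W[U,J]\cdot W[I,J]^{-1}\cdot W[I,U],
\]
which is the zero matrix if $I=J=\emptyset$. This matrix has rank at most $k$. We have
$W^{I,J}[u,v]=W[u,v]$ iff appending row $u$ and column $v$ to $W[I,J]$ leaves its rank unchanged, so
this equality can be tested by a rank computation.

The algorithm tries all choices of two such pairs $(I,J)$ and $(I',J')$. For each choice it builds a
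directed graph $H$ on $U$ with an arc $u\to v$ whenever
\[
W[u,v]\ne W^{I,J}[u,v]\quad\text{or}\quad W[v,u]\ne W^{I',J'}[v,u].
\]
If no arc leaves a set $S$ and $T=U\setminus S$, then $W[S,T]$ is a submatrix of $W^{I,J}$ and $W[T,S]$
is a submatrix of $W^{I',J'}$. Both then have rank at most $k$. Sort the strongly connected components
of $H$ by the increasing number of vertices reachable from them, breaking ties by their smallest
vertex. No arc leaves the union of a prefix of this order. We output the first such union, over all
choices, that contains between $\frac16|Z|$ and $\frac56|Z|$ vertices of $Z$.

It remains to see that one exists. Let $W[I,J]$ and $W[I',J']$ be largest nonsingular submatrices of
$W[S^*,T^*]$ and $W[T^*,S^*]$, respectively. Then $W^{I,J}$ agrees with $W$ on $S^*\times T^*$, and
$W^{I',J'}$ agrees with $W$ on $T^*\times S^*$. Thus no arc of $H$ leaves $S^*$. Every strongly
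connected component therefore lies in $S^*$ or in $T^*$, and has at most $\frac23|Z|$ vertices of $Z$.
The shortest prefix with at least $\frac16|Z|$ vertices of $Z$ has at most $\frac56|Z|$ of them.
\end{proof}

We obtain $\Part_{i+1}$ from $\Part_i$ by treating all parts in parallel and discarding empty sets. We
maintain that $\rho(X)\le11k$ for $X\in\Part_i$ if $i$ is even, and $\rho(X)\le12k$ if $i$ is odd.
Initially, $\rho(V)=0$.

\underline{Even $i$.} Singletons are kept. Any other part $X$ is split by Lemma~\ref{lm:cut} with
$U=Z=X$. Each new part $X'$ has at most $\frac56|X|$ vertices, and
\[
\rho(X')\le\rank W[X',X\setminus X']+\rank W[X',V\setminus X]\le k+\rho(X)\le12k.
\]

\underline{Odd $i$.} Parts with $\rho(X)\le11k$ are kept. For any other part $X$, we find a set
$Z\subseteq V\setminus X$ indexing a basis of the columns of $W[X,V\setminus X]$, by trying all sets of
size at most $12k$. We have $2\le|Z|\le12k$. Apply Lemma~\ref{lm:cut} to $U=X\cup Z$ and $Z$, and split
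$X$ into $X\cap S$ and $X\cap T$. For $X'=X\cap S$, the columns of $W[X',V\setminus X']$ are spanned by
those indexed by $(X\cap T)\cup Z=T\cup(Z\cap S)$. Hence
\[
\rho(X')\le\rank W[S,T]+|Z\cap S|\le k+\tfrac56\cdot12k=11k,
\]
and the same holds for $X\cap T$.

The parts of $\Part_{2j}$ have at most $\max\{1,(5/6)^jn\}$ vertices, so we can stop at
$h=2\lceil\log_{6/5}n\rceil$. Each partition takes a constant number of rounds. \qed

\section{Computing the coarsest stable partition}\label{sec:main}
We now prove Theorem~\ref{thm:main}. We define a version of stability that is local to a set $X$ and
takes a few pairs of vertices on trust. We then compute this version bottom-up, for all unions of two
parts of the decomposition and all choices of trusted pairs. Each pair that is trusted at one level is
checked at the level above.

\begin{definition}[Closed relation]\label{def:closed}
Let $X\subseteq V$ and $B\subseteq X^2$. A relation $R\subseteq X^2$ is \emph{$B$-closed} if every pair
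$p=(u,v)\in R$ satisfies
\[
c(u)=c(v)\qquad\text{and}\qquad\delta(p)\in L(R)+D(B).
\]
We denote by $E(X,B)$ the union of all $B$-closed relations contained in $X^2$.
\end{definition}

\begin{definition}[Reference set]
A set $B\subseteq X^2$ is a \emph{reference set} for $X$ if the restrictions of the vectors $\delta(b)$,
$b\in B$, to the coordinates in $V\setminus X$ form a linearly independent family.
\end{definition}

These restrictions lie in the row space of $W[X,V\setminus X]$, so a reference set has at most
$\rho(X)$ elements. We do not require the pairs of $B$ to be equivalent in any sense.

Certifying a greatest fixed point by a few generating pairs is an established idea. It underlies
Caucal's bases for context-free processes~\cite{Cau90,HJM96} and bisimulation up to
congruence~\cite{BP13}. Tables indexed by pairs of pieces are likewise common in algorithms on
compressed strings~\cite{Lif07}. What we need in addition is that the number of generating pairs is
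bounded by the rank of a cut, and that it does not grow during the recursion.

\subsection{Algebraic observations}
\begin{lemma}\label{lm:basic}
$E(X,B)$ is a $B$-closed equivalence relation on $X$. Moreover, $E(V,\emptyset)$ is the coarsest stable
equivalence relation.
\end{lemma}
\begin{proof}
A union of $B$-closed relations is $B$-closed, because $L$ is monotone. Let $R$ be $B$-closed, and let
$R'$ be the equivalence relation on $X$ that it generates. For $(u,v)\in R'$, there is a path from $u$
to $v$ in the undirected graph $(X,R)$. The colour is constant on the path, and $\delta(u,v)$ is a
signed sum of the vectors $\delta(p)$ over its edges. Since $L(R')=L(R)$, the relation $R'$ is
$B$-closed. This proves the first statement. By Observation~\ref{obs:L}, an equivalence relation on $V$
is $\emptyset$-closed iff it is stable, which proves the second.
\end{proof}

The next lemma is the core of the proof. It says that the family of relations $E(X,B)$ is closed under
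restriction to subsets.

\begin{lemma}\label{lm:restrict}
Let $B$ be a reference set for $X$, let $R=E(X,B)$, and let $Y\subseteq X$. There is a reference set
$B'$ for $Y$ such that $B'\subseteq R$ and $E(Y,B')=R\cap Y^2$.
\end{lemma}
\begin{proof}
Restrict the vectors $\delta(p)$, $p\in R\cap Y^2$, to $V\setminus Y$. Choose $B'\subseteq R\cap Y^2$
so that its restricted vectors are a basis of the span of all of them. Then $B'$ is a reference set
for $Y$.

We first show that $R\cap Y^2$ is $B'$-closed. The condition on colours is inherited from $R$. Let
$p\in R\cap Y^2$. By the choice of $B'$, there is $y\in D(B')$ such that $z=\delta(p)-y$ vanishes
outside $Y$. As $p$ and all pairs of $B'$ belong to the $B$-closed relation $R$, we can write
\[
z=\ell+\sum_{b\in B}\mu_b\,\delta(b)\qquad\text{with }\ell\in L(R),\ \mu_b\in\Q.
\]
Both $z$ and $\ell$ vanish outside $X$. Restricting the equality to $V\setminus X$ and using that $B$ is
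a reference set for $X$, we get $\mu_b=0$ for all $b$. Thus $z\in L(R)$, and
Observation~\ref{obs:L} gives $z\in L(R\cap Y^2)$. Hence $\delta(p)=z+y\in L(R\cap Y^2)+D(B')$, as
required. It follows that $R\cap Y^2\subseteq E(Y,B')$.

For the other inclusion, let $R'=E(Y,B')$. Since $B'\subseteq R$, we have $D(B')\subseteq L(R)+D(B)$.
Every $p\in R'$ therefore satisfies
\[
\delta(p)\in L(R')+D(B')\subseteq L(R\cup R')+D(B).
\]
So $R\cup R'$ is a $B$-closed relation contained in $X^2$, and $R'\subseteq R$ by the maximality of $R$.
\end{proof}

Lemma~\ref{lm:restrict} does not tell us which set $B'$ to use. We now show that all candidates can be
tried safely. Let $B$ be a reference set for $X$, and let $Y_1,\dots,Y_t\subseteq X$ satisfy
$X^2=Y_1^2\cup\dots\cup Y_t^2$. A \emph{guess} is a tuple $g=(B_1,\dots,B_t)$ in which $B_j$ is a
reference set for $Y_j$. Put
\[
R_g=E(Y_1,B_1)\cup\dots\cup E(Y_t,B_t).
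\]
The guess is \emph{valid} if $\delta(b)\in L(R_g)+D(B)$ for every $b\in B_1\cup\dots\cup B_t$.

\begin{lemma}\label{lm:combine}
$E(X,B)$ is the union of the relations $R_g$ over all valid guesses $g$.
\end{lemma}
\begin{proof}
Let $g$ be valid and let $p\in E(Y_j,B_j)$. The two vertices of $p$ have the same colour, and
\[
\delta(p)\in L(E(Y_j,B_j))+D(B_j)\subseteq L(R_g)+D(B).
\]
Thus $R_g$ is $B$-closed, and so $R_g\subseteq E(X,B)$.

Conversely, let $R=E(X,B)$, and choose each $B_j$ by applying Lemma~\ref{lm:restrict} to $Y_j$. For this
guess, $R_g=\bigcup_j(R\cap Y_j^2)=R$. Every $b\in B_j$ belongs to $R$, so
$\delta(b)\in L(R)+D(B)$, and the guess is valid.
\end{proof}

\subsection{Tables}
Compute $\Part_0,\dots,\Part_h$ by Theorem~\ref{thm:decomposition}. A \emph{region of level $i$} is a set
$A\cup A'$ with $A,A'\in\Part_i$, possibly $A=A'$. The table $\mathcal T_i$ stores the relation $E(X,B)$,
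as an $n\times n$ Boolean matrix, for every region $X$ of level $i$ and every reference set $B$ for $X$.

\begin{claim}\label{claim:size}
The entries of $\mathcal T_i$ can be indexed by tuples of $O(k)$ vertices. In particular, $\mathcal T_i$
has size $n^{O(k)}$.
\end{claim}
\begin{proof}
A region $X=A\cup A'$ is specified by one vertex from each of $A$ and $A'$. A reference set for it
consists of at most $\rho(X)\le\rho(A)+\rho(A')\le24k$ pairs.
\end{proof}

Whether a tuple describes a reference set is decided by one rank computation. The only region of level
$0$ is $V$, and its only reference set is $\emptyset$. By Lemma~\ref{lm:basic}, $\mathcal T_0$ holds the
relation $\sim$.

\subsection{Algorithm}
We fill the tables in the order $\mathcal T_h,\mathcal T_{h-1},\dots,\mathcal T_0$, using the following
test.

\begin{claim}\label{claim:test}
Given $R,B\subseteq V^2$ and a pair $p$, we can decide in $\NC^2$ whether $\delta(p)\in L(R)+D(B)$.
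\end{claim}
\begin{proof}
Compute the connected components of $(V,R)$. Let $\sigma$ be the linear map that sends a vector to the
list of its sums over these components. By Observation~\ref{obs:L}, the kernel of $\sigma$ is $L(R)$.
The condition thus holds iff $\sigma(\delta(p))$ is in the span of the vectors $\sigma(\delta(b))$,
$b\in B$. This is a comparison of two ranks.
\end{proof}

\underline{Level $h$.} A region $X$ has one or two vertices. By Lemma~\ref{lm:basic}, $E(X,B)$ equals
$X^2$ if $X^2$ is $B$-closed, and is the identity relation on $X$ otherwise. We decide which is the
case by comparing colours and applying Claim~\ref{claim:test}.

\underline{Level $i<h$.} A region $X$ of level $i$ is the union of at most four parts of $\Part_{i+1}$.
Let $Y_1,\dots,Y_t$, where $t\le10$, be the regions of level $i+1$ contained in $X$. Any two vertices of
$X$ lie together in one of them, so Lemma~\ref{lm:combine} applies. For every reference set $B$ for $X$
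and every guess $g$, we read $R_g$ from $\mathcal T_{i+1}$ and test validity by Claim~\ref{claim:test}.
We store the union of the relations $R_g$ over the valid guesses, which is $E(X,B)$.

\underline{Complexity.} By Claim~\ref{claim:size}, a triple $(X,B,g)$ is described by $O(k)$ vertices.
All triples are processed independently. The integers involved are signed sums of at most $2n$ entries
of $W$, so they do not grow from level to level. Each table therefore takes one round. Together with
Theorem~\ref{thm:decomposition}, this gives $O(\log n)$ rounds, and Theorem~\ref{thm:main} follows from
Observation~\ref{obs:rounds}. \qed

\section{Graph classes and grammar-compressed graphs}\label{sec:consequences}
\begin{corollary}\label{cor:classes}
\begin{enumerate}
\item On every graph class of bounded rank-width, clique-width or treewidth, the coarsest stable
partition can be computed in $\NC^3$, and fractional isomorphism can be decided in $\NC^3$.
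\item The coarsest lumping of a state-labelled Markov chain with rational probabilities can be computed
in $\NC^3$ if its transition matrix has bounded width, and in particular if its support has bounded
treewidth.
\item On every graph class that excludes a fixed minor, the coarsest stable partition can be computed in
space $O(\sqrt n\log^2n)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The classes in the first item have bounded width by Fact~\ref{fact:width} and~\cite{OS06}. Two graphs
are fractionally isomorphic iff every class of the coarsest stable partition of their disjoint union has
equally many vertices in each of them~\cite{Tin86,RSU94}. A disjoint union of two graphs of width at
most $k$ has width at most $k$, as we can subdivide an edge in each layout and join the new nodes.

For the second item, multiply the matrix by the product of the denominators. This can be done in $\NC^2$
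and changes neither the ranks nor the stable partitions. For the third, graphs excluding a fixed minor
have treewidth $O(\sqrt n)$~\cite{AST90}.
\end{proof}

We now turn to compressed inputs. A \emph{straight-line graph grammar}, or hierarchical graph
definition~\cite{LW92}, is a sequence of \emph{cells} $G_1,\dots,G_m$. A cell is a graph with a list of
distinct vertices called \emph{pins}, a colour on each vertex that is not a pin, and a list of
\emph{calls}. A call in $G_i$ consists of an index $j<i$ and a list of distinct vertices of $G_i$, one
for each pin of $G_j$. To expand $G_i$, we add for each call a fresh copy of the expansion of $G_j$, and
identify its pins with the listed vertices. Parallel edges are merged. The last cell has no pins, and its
expansion is the graph that the grammar \emph{represents}. This graph can be exponentially larger than
the grammar, and the number of pins is not bounded.

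\begin{theorem}\label{thm:grammar}
Given a straight-line graph grammar and two vertices $u,v$ of its last cell, it is $\PSPACE$-complete to
decide whether $u\sim v$ in the represented graph.
\end{theorem}
\begin{proof}
Let $s$ be the length of the grammar. A vertex of the represented graph is named by a sequence of at most
$s$ nested calls and a non-pin vertex of the cell they lead to. Hence $\log N=O(s\log s)$. Colours and
adjacencies can be computed in polynomial space by enumerating the copies of cells. Taking the vertices
of each copy as a bag, and connecting the bags according to the calls, gives a tree decomposition of
width less than $s$. By Fact~\ref{fact:width}, we can apply Theorem~\ref{thm:main} with
$k=\min\{s,n\}$, recomputing bits of the input when they are read. This takes space polynomial in $s$.
Hardness is proved in Appendix~\ref{app:consequences}.
\end{proof}

\begin{thebibliography}{99}
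\small
\bibitem{AST90} N. Alon, P. Seymour, R. Thomas. A separator theorem for graphs with an excluded minor and its applications. STOC 1990.
\bibitem{BBG17} C. Berkholz, P. Bonsma, M. Grohe. Tight lower and upper bounds for the complexity of canonical colour refinement. \emph{Theory Comput. Syst.}, 2017.
\bibitem{BTT26} F. Biondi, M. Tribastone, M. Tschaikowski. Scaling Weisfeiler--Leman expressiveness analysis to massive graphs with GPUs. arXiv:2607.02603, 2026.
\bibitem{BP13} F. Bonchi, D. Pous. Checking NFA equivalence with bisimulations up to congruence. POPL 2013.
\bibitem{Bor77} A. Borodin. On relating time and space to size and depth. \emph{SIAM J. Comput.}, 1977.
\bibitem{CFI92} J.-Y. Cai, M. F\"urer, N. Immerman. An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica}, 1992.
\bibitem{CC82} A. Cardon, M. Crochemore. Partitioning a graph in $O(|A|\log_2|V|)$. \emph{Theor. Comput. Sci.}, 1982.
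\bibitem{Cau90} D. Caucal. Graphes canoniques de graphes alg\'ebriques. \emph{RAIRO Theor. Inform. Appl.}, 1990.
\bibitem{CBW12} D. Chen, F. van Breugel, J. Worrell. On the complexity of computing probabilistic bisimilarity. FoSSaCS 2012.
\bibitem{Coo85} S. A. Cook. A taxonomy of problems with fast parallel algorithms. \emph{Inf. Control}, 1985.
\bibitem{DDER18} B. Das, A. Dasgupta, M. K. Enduri, I. V. Reddy. On NC algorithms for problems on bounded rank-width graphs. \emph{Inf. Process. Lett.}, 2018.
\bibitem{DGR18} H. Dell, M. Grohe, G. Rattan. Lov\'asz meets Weisfeiler and Leman. ICALP 2018.
\bibitem{Dvo10} Z. Dvo\v{r}\'ak. On recognizing graphs by numbers of homomorphisms. \emph{J. Graph Theory}, 2010.
\bibitem{ES17} M. Elberfeld, P. Schweitzer. Canonizing graphs of bounded tree width in logspace. \emph{ACM Trans. Comput. Theory}, 2017.
\bibitem{GGL16} M. Ganardi, S. G\"oller, M. Lohrey. On the parallel complexity of bisimulation on finite systems. CSL 2016.
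\bibitem{Gro99} M. Grohe. Equivalence in finite-variable logics is complete for polynomial time. \emph{Combinatorica}, 1999.
\bibitem{GKMS21} M. Grohe, K. Kersting, M. Mladenov, P. Schweitzer. Color refinement and its applications. In \emph{An Introduction to Lifted Probabilistic Inference}, MIT Press, 2021.
\bibitem{GN23} M. Grohe, D. Neuen. Canonisation and definability for graphs of bounded rank width. \emph{ACM Trans. Comput. Log.}, 2023.
\bibitem{GV06} M. Grohe, O. Verbitsky. Testing graph isomorphism in parallel by playing a game. ICALP 2006.
\bibitem{GMV23} J. F. Groote, J. Martens, E. P. de Vink. Lowerbounds for bisimulation by partition refinement. \emph{Log. Methods Comput. Sci.}, 2023.
\bibitem{HJM96} Y. Hirshfeld, M. Jerrum, F. Moller. A polynomial algorithm for deciding bisimilarity of normed context-free processes. \emph{Theor. Comput. Sci.}, 1996.
\bibitem{IL90} N. Immerman, E. Lander. Describing graphs: a first-order approach to graph canonization. In \emph{Complexity Theory Retrospective}, Springer, 1990.
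\bibitem{KM20} S. Kiefer, B. D. McKay. The iteration number of colour refinement. ICALP 2020.
\bibitem{LS91} K. G. Larsen, A. Skou. Bisimulation through probabilistic testing. \emph{Inf. Comput.}, 1991.
\bibitem{LW92} T. Lengauer, K. W. Wagner. The correlation between the complexities of the nonhierarchical and hierarchical versions of graph problems. \emph{J. Comput. Syst. Sci.}, 1992.
\bibitem{LRS24} M. Levet, P. Rombach, N. Sieger. Canonizing graphs of bounded rank-width in parallel via Weisfeiler--Leman. SWAT 2024.
\bibitem{Lif07} Y. Lifshits. Processing compressed texts: a tractability border. CPM 2007.
\bibitem{Lin92} S. Lindell. A logspace algorithm for tree canonization. STOC 1992.
\bibitem{Mul87} K. Mulmuley. A fast parallel algorithm to compute the rank of a matrix over an arbitrary field. \emph{Combinatorica}, 1987.
\bibitem{OSV14} S. Oum, S. H. S\ae ther, M. Vatshelle. Faster algorithms for vertex partitioning problems parameterized by clique-width. \emph{Theor. Comput. Sci.}, 2014.
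\bibitem{OS06} S. Oum, P. Seymour. Approximating clique-width and branch-width. \emph{J. Comb. Theory Ser. B}, 2006.
\bibitem{PT87} R. Paige, R. E. Tarjan. Three partition refinement algorithms. \emph{SIAM J. Comput.}, 1987.
\bibitem{RSU94} M. V. Ramana, E. R. Scheinerman, D. Ullman. Fractional isomorphism of graphs. \emph{Discrete Math.}, 1994.
\bibitem{Tin86} G. Tinhofer. Graph isomorphism and theorems of Birkhoff type. \emph{Computing}, 1986.
\end{thebibliography}

\appendix
\section{Proofs omitted from Section~\ref{sec:prelim}}\label{app:prelim}
\begin{proof}[Proof of Fact~\ref{fact:width}]
A $0/1$ matrix of rank at most $t$ over the two-element field has at most $2^t$ distinct rows, so its
rank over $\Q$ is at most $2^t$. This gives the first statement.

For the second, take a tree decomposition of the support with bags of size at most $t+1$. Attach every
vertex, as a new leaf, to a node whose bag contains it. Then replace nodes of large degree with paths of
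nodes carrying the same bag, so that the tree becomes a layout. For an edge at a new leaf, one side is a
single vertex, and both ranks are at most one. Consider any other edge $ss'$, and let $u,v$ be adjacent
in the support and lie on different sides. Some bag contains both $u$ and $v$, so one of them occurs in
bags on both sides of $ss'$, and hence in the bag of $s$. Thus, for either side $S$, all nonzero entries
of $W[S,V\setminus S]$ are covered by at most $t+1$ rows and columns in total, and $\rho(S)\le t+1$.
\end{proof}

\section{Proofs omitted from Section~\ref{sec:consequences}}\label{app:consequences}
We prove the hardness part of Theorem~\ref{thm:grammar}. It combines two known constructions: Grohe's
simulation of monotone circuits~\cite{Gro99} by the gadgets of Cai, F\"urer and Immerman~\cite{CFI92},
and the encoding of quantified formulas as hierarchical circuits~\cite{LW92}. We give the details because
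a grammar cannot assign a separate colour to each of exponentially many gates.

Consider an acyclic circuit whose gates are constants, binary AND gates and binary OR gates. The two
inputs of a gate may coincide. A gate $g=a\wedge b$ has one \emph{rule}, $(a,b,g)$. A gate $g=a\vee b$
has two rules, $(a,a,g)$ and $(b,b,g)$. Note that:
\begin{itemize}
\item[(i)] a non-constant gate is true iff the first two entries of one of its rules are true;
\item[(ii)] no rule has exactly two true entries.
\end{itemize}
We build a graph with two vertices $g^0,g^1$ for each gate $g$. For each rule $(a,b,g)$ we add new
vertices $\alpha^i$, $\beta^j$ and $m_{ij}$, where $i,j\in\{0,1\}$, and the edges
\[
a^i\alpha^i,\qquad b^j\beta^j,\qquad m_{ij}\alpha^i,\qquad m_{ij}\beta^j,\qquad m_{ij}\,g^{i\oplus j}.
\]
Gate vertices have colour $0$, except that $g^1$ has colour $1$ when $g$ is a true constant. The vertices
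$\alpha^i$ and $\beta^j$ have colour $2$. The vertices $m_{ij}$ have colour $3$ in the first or only rule
of a gate, and colour $4$ in the second.

\begin{claim}\label{claim:circuit}
For every gate $g$, we have $g^0\sim g^1$ iff $g$ is false.
\end{claim}
\begin{proof}
We show by induction that $g^0\not\sim g^1$ for every true gate $g$. For constants the colours differ.
Otherwise, take a rule $(a,b,g)$ with $a$ and $b$ true, and suppose that $g^0\sim g^1$. Among the
vertices with the colour of this rule's $m_{ij}$, the neighbours of $g^0$ are $m_{00},m_{11}$, and those
of $g^1$ are $m_{01},m_{10}$. Hence $m_{00}\sim m_{01}$ or $m_{00}\sim m_{10}$. By symmetry, assume the
former. The neighbours of colour $2$ of these two vertices are $\{\alpha^0,\beta^0\}$ and
$\{\alpha^0,\beta^1\}$. These sets meet every class equally often, so $\beta^0\sim\beta^1$. The only
neighbour of $\beta^j$ of colour $0$ or $1$ is $b^j$. Thus $b^0\sim b^1$, contrary to the induction
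hypothesis.

For false gates we exhibit a stable partition. Make $\{g^0,g^1\}$ a class if $g$ is false, and split it
into singletons if $g$ is true. In each rule $(a,b,g)$, treat the pair $\{\alpha^0,\alpha^1\}$ in the
same way as that of $a$, and the pair $\{\beta^0,\beta^1\}$ as that of $b$. Put $m_{ij}$ and $m_{i'j'}$
of the same rule in one class iff $\alpha^i,\beta^j,g^{i\oplus j}$ are in the same classes as
$\alpha^{i'},\beta^{j'},g^{i'\oplus j'}$, respectively. This partition respects the colours, and the
vertices $m_{ij}$ satisfy the stability condition by definition.

It remains to match, class by class, the neighbours of the two vertices of an unsplit pair. The edges
$a^i\alpha^i$ and $b^j\beta^j$ join an unsplit pair to another unsplit pair by a perfect matching. For
the other edges, consider a rule in which the pair is one of the three pairs adjacent to the vertices
$m_{ij}$. By (ii), a second of these three pairs is unsplit. Identify $m_{ij}$ with the triple
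$(i,j,i\oplus j)$. Flipping the coordinates of the two unsplit pairs preserves the classes of the
vertices $m_{ij}$, and exchanges the neighbours of the two vertices of our pair. So the partition is
stable, and hence refines $\sim$.
\end{proof}

Now let $\Phi=Q_1x_1\cdots Q_qx_q\,\varphi$ be a quantified Boolean formula, with $\varphi$ in
conjunctive normal form. Deciding whether $\Phi$ is true is $\PSPACE$-complete. We define circuits
$C_q,\dots,C_0$, where $C_i$ has inputs for the literals $x_1,\neg x_1,\dots,x_i,\neg x_i$ and one output
gate. The circuit $C_q$ computes $\varphi$ from the literals by AND and OR gates. The circuit $C_{i-1}$
has its own true constant $t$ and false constant $f$. It calls $C_i$ twice, passing on its inputs and
supplying $(t,f)$ for $(x_i,\neg x_i)$ in one call and $(f,t)$ in the other. Its output is the AND of the
two results if $Q_i=\forall$, and their OR if $Q_i=\exists$. The output $o$ of $C_0$ is the truth value
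of $\Phi$.

Turn each $C_i$ into a cell. Its pins are the vertex pairs of its inputs and of its output, and it
contains the gadgets for the rules of the gates that it computes. The vertex pair for the result of a
call belongs to the calling cell. A last cell contains $o^0,o^1$ and calls $C_0$. This grammar can be
constructed in polynomial time, and it represents the graph built above for the fully expanded circuit.
By Claim~\ref{claim:circuit}, $o^0\sim o^1$ iff $\Phi$ is false. Since $\PSPACE$ is closed under
complement, this completes the proof of Theorem~\ref{thm:grammar}. \qed

\end{document}
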